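# Bernstein–von Mises theorem for one-pass Gaussian moment matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assumed density filtering uses each observation once and replaces the updated posterior by the Gaussian distribution with the same mean and covariance. We prove that this recursion recovers the exact posterior without truncation, mini-batches or a warm start, in a class of possibly misspecified regression models that includes logistic and probit regression. After $t$ observations in dimension $d$, the total variation error is $O_P(d\log(1+t/d)/\sqrt t)$. The same holds for variational and Laplace updates, and for the logistic extended Kalman filter. We also identify the coefficient of the logarithm and give a matching lower bound. For logistic regression with Gaussian covariates, moment matching succeeds whenever $d^2/t\to0$, whereas in this range the Laplace and Kalman recursions succeed only if $d^2\log^2t/t\to0$.

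## 1. Introduction

Recursive Gaussian approximations of posterior distributions are used in filtering (Maybeck, 1982), player rating (Herbrich et al., 2007), click prediction (Graepel et al., 2010) and bandit algorithms (Chapelle and Li, 2011). They store a mean and a covariance, update these with each observation, and then discard the observation. The basic method, assumed density filtering, applies Bayes' rule and keeps only the first two moments of the outcome (Opper, 1998; Minka, 2001).

The hope is that one pass yields the posterior of the full sample. However, each step makes an error that is never revisited, and the first errors are not small. Moreover, the precision gained from an observation depends on the current mean. A poor mean therefore produces poor step sizes, which may keep the mean poor.

Binary regression is the standard test case. Opper (1998) argued heuristically that the mean is asymptotically efficient, provided the recursion settles near the true parameter. As far as we know, it has remained open whether the unmodified recursion does settle there, and whether its output approximates the exact posterior.

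The rigorous results concern modified algorithms. Chen and Ryzhov (2020) obtain consistency of approximate Bayesian recursions through projected stochastic approximation. For logistic regression, Bercu et al. (2020) and de Vilmarest and Wintenberger (2021) secure convergence by truncating the curvature from below. Dehaene and Barthelmé (2018) show that expectation propagation, which revisits the data, has an asymptotically exact fixed point but may diverge from a poor start. Closest to our question are the online Bernstein–von Mises theorems of Lee, Kim and Chae (2025), for variational updates on large mini-batches, and of Lee et al. (2026), who reach single observations by adding a warm-start phase.

Our setting is related to that of Koers, Szabó and van der Vaart (2023). They replace an intractable distribution by its moment-matched Gaussian, and derive a misspecified Bernstein–von Mises theorem from a global separation property and a local quadratic expansion. As in Kleijn and van der Vaart (2012), the limiting posterior covariance $V^{-1}$ can differ from the sandwich covariance $V^{-1}JV^{-1}$ of the centre.

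Here the replacement is applied to the posterior at every step. We obtain global control from a pathwise inequality, which makes a warm start unnecessary. A local expansion then shows that the gap between the two covariances drives the accumulated error. In a correct model the gap closes, and the leading errors of moment matching cancel.

Section 2 defines the recursions. Section 3 contains the general results and Section 4 their applications. The proofs and technical lemmas occupy Sections 5–8.

## 2. Description of the problem

Let $(X_t,Y_t)$, $t\ge1$, be independent copies of $(X,Y)$, with $X\in\mathbb R^d$. The working likelihood is $\exp(-\ell(X^\top\theta,Y))$, and it need not be correct. Primes denote derivatives of $\ell$ in its first argument, and we often omit the second. For a prior $Q_0=N(m_0,P_0^{-1})$, the exact posterior is
$$
\Pi_t(d\theta)\propto \exp\Big(-\sum_{s\le t}\ell(X_s^\top\theta,Y_s)\Big)Q_0(d\theta).
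$$

Given $Q_t=N(m_t,\Sigma_t)$, with precision $P_t=\Sigma_t^{-1}$, let $\tilde Q\propto e^{-\ell(X_{t+1}^\top\theta,Y_{t+1})}Q_t$. We consider four definitions of the Gaussian distribution $Q_{t+1}$.

- **(M) Moment matching.** It has the mean and covariance of $\tilde Q$.
- **(V) Variational.** It minimises $\mathrm{KL}(Q\,\|\,\tilde Q)$ over Gaussian $Q$ (Lambert et al., 2022).
- **(L) Laplace.** It is the Laplace approximation of $\tilde Q$ at its mode (Spiegelhalter and Lauritzen, 1990).
- **(E) Extended Kalman.** It is $\tilde Q$ with $\ell$ replaced by its second-order Taylor polynomial at $X_{t+1}^\top m_t$.

All four have the form
$$
m_{t+1}=m_t-g\,\Sigma_tX_{t+1},\qquad P_{t+1}=P_t+\tau X_{t+1}X_{t+1}^\top .\tag{1}
$$
The scalars $g$ and $\tau$ depend on $Y_{t+1}$, $u=X_{t+1}^\top m_t$ and $v=X_{t+1}^\top\Sigma_tX_{t+1}$. We describe them using $u^+=u-gv$ and a distribution $\rho$ on the line.

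For (M), the distribution $\rho(dz)\propto e^{-\ell(z)-(z-u)^2/(2v)}dz$ has mean $u^+$ and variance $v/(1+\tau v)$, which defines $g$ and $\tau$. For (V) and (L), the first-order conditions read $g=E_\rho\ell'$ and $\tau=E_\rho\ell''$, with $\rho=N(u^+,v/(1+\tau v))$ and $\rho=\delta_{u^+}$ respectively. For (E), we have $\tau=\ell''(u)$ and $g=\ell'(u)/(1+\tau v)$, and we put $\rho=\delta_u$. If $v=0$, all four use the last definition. Set
$$
\chi=1\ \text{ for (M) and (V)},\qquad \chi=0\ \text{ for (L) and (E)}.
$$

Let $\theta^*$ minimise the risk $L(\theta)=E[\ell(X^\top\theta,Y)-\ell(0,Y)]$, and define
$$
\zeta_s=\ell'(X_s^\top\theta^*,Y_s)X_s,\qquad S_t=\sum_{s\le t}\zeta_s,\qquad J=E\zeta_1\zeta_1^\top,\qquad V=\nabla^2L(\theta^*).
$$
In a correct model the information identity gives $J=V$. The Bernstein–von Mises approximation is
$$
\gamma_t=N\big(T_t,(tV)^{-1}\big),\qquad T_t=\theta^*-(tV)^{-1}S_t .
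$$
Our aim is to compare $Q_t$ with $\gamma_t$ and $\Pi_t$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_{TV}$ for total variation distance.

## 3. Online Bernstein–von Mises theorem

### 3.1. A general expansion

**Assumption 1.** There are a constant $K\ge1$, a positive function $\kappa$ and a function $B(y)\ge1$ with the following properties.

- **1.1** $EXX^\top\succeq K^{-1}I$, and $E\exp((X^\top w)^2/K^2)\le2$ for all unit vectors $w$.
- **1.2** $\ell(\cdot,y)$ is $C^4$, with $0<\ell''\le K$, $|\ell'''|\vee|\ell''''|\le K$ and $|\ell'(0,y)|\le B(y)$. Moreover, $\ell''(u,y)\ge\kappa(R)$ whenever $|u|\vee B(y)\le R$.
- **1.3** $u^2\ell''(u,y)\le\frac32u\ell'(u,y)+B(y)^2$ for all $u,y$.
- **1.4** $EB(Y)^5\le K$.
- **1.5** The minimiser $\theta^*$ exists, $|\theta^*|\vee|m_0|\le K$, and $K^{-1}d\,I\preceq P_0\preceq Kd\,I$.
- **1.6** If update (E) is used, then $|\ell'(u,y)|\le B(y)$ for all $u,y$.

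Condition 1.5 keeps the prior variance of the linear predictor of order one. For fixed $d$ it allows every nondegenerate Gaussian prior. The prior mean need not be close to $\theta^*$.

For a matrix $A$, put
$$
\Psi[A]=E\big[\ell'''(X^\top\theta^*,Y)\,(X^\top AX)\,X\big],
$$
and let $\|\Psi\|_F$ be the Frobenius norm of the tensor $E[\ell'''(X^\top\theta^*,Y)X^{\otimes3}]$. Define
$$
\beta=\tfrac12\Psi\big[V^{-1}JV^{-1}-\chi V^{-1}\big],\qquad \lambda_t=\log(1+t/d).
$$

Throughout, positive constants $c,C$ depend only on $K$, $\kappa$ and a probability level $\alpha\in(0,1)$. In particular, they do not depend on $d$ or $t$. Lemma 1 below shows that $|\beta|\vee\|\Psi\|_F\le Cd$.

**Proposition 1.** *Let Assumption 1 hold and use any of the four updates. There is $a\in(0,\frac12]$, depending only on $K,\kappa,\alpha$, such that with probability at least $1-\alpha$,*
$$
|m_t-\theta^*|\le C\Big(\frac{d}{t+d}\Big)^{a/2}\qquad\text{for all }t\ge0.\tag{2}
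$$
*For every $t\ge d$, with probability at least $1-\alpha$,*
$$
|m_t-\theta^*|+\|P_t/t-V\|\le C\sqrt{d/t},\tag{3}
$$
$$
\big|tV(m_t-T_t)-\lambda_t\beta\big|\le C\big(d+\|\Psi\|_F\sqrt{\lambda_t}\big).\tag{4}
$$

The proof is given in Section 8.

The vector $\beta$ has a simple origin. To leading order, step $t+1$ adds the bias $\frac12\Psi[(m_t-\theta^*)(m_t-\theta^*)^\top-\chi\Sigma_t]$ to the score. Under moment matching this compares the actual squared error with the reported covariance. If $J=V$, the two agree on average and $\beta=0$. The Laplace and Kalman updates lack the second term.

### 3.2. Comparison with the exact posterior

**Theorem 1.** *Let Assumption 1 hold, use any of the four updates, and put $\delta_t=(d+\|\Psi\|_F\sqrt{\lambda_t})/\sqrt t$. For every $t\ge d$, with probability at least $1-\alpha$,*
$$
\|\Pi_t-\gamma_t\|_{TV}\le Cd/\sqrt t,\tag{5}
$$
$$
c\min\Big(1,\frac{|\beta|\lambda_t}{\sqrt t}\Big)-C\delta_t\ \le\ \|Q_t-\Pi_t\|_{TV}\ \le\ C\Big(\frac{|\beta|\lambda_t}{\sqrt t}+\delta_t\Big).\tag{6}
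$$
*In particular, $\|Q_t-\Pi_t\|_{TV}\le Cd\lambda_t/\sqrt t$. If $J=V$, then for (M) and (V) the factor $\lambda_t$ improves to $\sqrt{\lambda_t}$.*

The new statement is (6). Bounds of the type (5) are known (Katsevich, 2025; Kasprzak et al., 2025), and we prove the version that we need.

## 4. Applications

In the limits below, $t\to\infty$. The dimension and the model may depend on $t$, while $K$ and $\kappa$ stay fixed.

### 4.1. Binary and robust regression

Consider the logistic loss $\log(1+e^{-yu})$ and the probit loss $-\log\Phi(yu)$, for $y=\pm1$, and the robust loss $\log\cosh(u-y)$, for $y\in\mathbb R$.

**Corollary 1.** *Take one of these losses, and assume 1.1, 1.5 and $E|Y|^5\le K$. Use (M), (V) or (L), or, except for the probit loss, (E).*

1. *If $d\log t/\sqrt t\to0$, then $\|Q_t-\Pi_t\|_{TV}\to0$ in probability.*
2. *If in addition $J=V$, then for deterministic unit vectors $w=w_t$,*
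$$
\frac{w^\top(m_t-\theta^*)}{(w^\top\Sigma_tw)^{1/2}}\rightsquigarrow N(0,1),\qquad \|t\Sigma_t-V^{-1}\|\to0\ \text{ in probability}.
$$
3. *For a fixed model and any nondegenerate Gaussian prior, $m_t\to\theta^*$ almost surely.*

Thus, in these models, the unmodified recursion converges and is efficient as Opper predicted. Its credible intervals have the right asymptotic coverage.

### 4.2. The critical dimension

Let $X\sim N(0,I)$, and let $Y$ follow the logistic model with $|\theta^*|=1$. Take $\ell(u,y)=\omega\log(1+e^{-yu})$ for a fixed $\omega>0$. The working model is correct when $\omega=1$.

**Corollary 2.** *In this setting assume 1.5 and $d^2/t\to0$.*

1. *If $\omega=1$, then $\|Q_t-\Pi_t\|_{TV}\to0$ in probability for (M) and (V).*
2. *For (L) and (E) with any $\omega$, and for (M) and (V) with $\omega\ne1$, this convergence holds if and only if $d\log t/\sqrt t\to0$.*

In the correct model, one pass of moment matching therefore works throughout the range $d^2\ll t$ in which Katsevich (2025) proves the Bernstein–von Mises theorem for the exact posterior. The second part shows that the logarithm in Theorem 1 cannot be removed in general.

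**Remark 1.** Our results concern full covariance matrices and convex losses of one linear predictor with bounded curvature. They do not cover factorised recursions, multimodal likelihoods or Poisson regression with the logarithmic link. For growing $d$ they require the prior scaling in 1.5.

## 5. Proof of the online Bernstein–von Mises theorem

We may assume $t\ge C_0d^2$ for a large constant $C_0$, since otherwise (5) and (6) hold by enlarging $C$. We discard finitely many events of probability at most $\alpha$ and rescale $\alpha$ at the end. By Lemma 1, $cI\preceq V\preceq CI$.

### 5.1. The recursion

By (3), the eigenvalues $a_j$ of $(tV)^{1/2}\Sigma_t(tV)^{1/2}$ lie in $[\frac12,2]$ and within $C\sqrt{d/t}$ of one. Put $D^2=(m_t-T_t)^\top tV(m_t-T_t)$. Then
$$
2\,\mathrm{KL}(Q_t\|\gamma_t)=\sum_{j=1}^d(a_j-1-\log a_j)+D^2\le Cd^2/t+D^2 .
$$
By (4),
$$
c|\beta|\lambda_t/\sqrt t-C\delta_t\le D\le C\big(|\beta|\lambda_t/\sqrt t+\delta_t\big).
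$$
Pinsker's inequality gives the upper bound in (6) with $\gamma_t$ in place of $\Pi_t$.

If $D>0$, the variable $(m_t-T_t)^\top tV(\theta-T_t)/D$ is standard normal under $\gamma_t$. Under $Q_t$ it is normal with mean $D$ and variance at most two. Comparing the probabilities that it is positive gives
$$
\|Q_t-\gamma_t\|_{TV}\ge\Phi(D/\sqrt2)-\tfrac12\ge c\min(1,D).
$$
Hence (6) follows from (5) and the triangle inequality.

### 5.2. The exact posterior

Write $\Pi_t\propto e^{-F}$ and $e=\theta-\theta^*$. Markov's inequality gives $|S_t|\le C\sqrt{dt}$. By Lemma 3(b), $\|\nabla^2F(\theta^*)-tV\|\le C\sqrt{dt}$. Lemma 3(c), Hölder's inequality and $|\ell'''|\le K$ extend this to
$$
\|\nabla^2F(\theta)-tV\|\le C\big(\sqrt{dt}+t|e|\big)\qquad\text{for all }\theta.
$$
Thus $ctI\preceq\nabla^2F\preceq CtI$ on a ball $\mathcal B=\{|e|\le R_0\}$ of small constant radius. Since $|\nabla F(\theta^*)-S_t|=|P_0(\theta^*-m_0)|\le Cd$, we also have
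$$
|\nabla F(\theta)-tV(\theta-T_t)|\le C\big(d+\sqrt{dt}\,|e|+t|e|^2\big).
$$

Under $\gamma_t$, the fourth moment of $|e|$ is at most $Cd^2/t^2$. In particular, $\gamma_t(\mathcal B^c)\le Cd/t\le\frac12$. Let $\gamma^{\mathcal B}$ and $\Pi^{\mathcal B}$ be the two distributions conditioned on $\mathcal B$.

The logarithmic Sobolev inequality states that $\mathrm{KL}(\nu\|\mu)\le(2k)^{-1}\int|\nabla\log(d\nu/d\mu)|^2d\nu$ if $\mu$ has a $k$-strongly convex potential on a convex set (Bakry et al., 2014). Applying it as in Kasprzak et al. (2025), we get
$$
\mathrm{KL}(\gamma^{\mathcal B}\|\Pi^{\mathcal B})\le\frac Ct\int|\nabla F(\theta)-tV(\theta-T_t)|^2\,d\gamma^{\mathcal B}\le \frac{Cd^2}{t}.
$$

It remains to bound $\Pi_t(\mathcal B^c)$. On the boundary of $\mathcal B$ we have $F-F(\theta^*)\ge ctR_0^2-C\sqrt{dt}\,R_0$. Convexity therefore gives $F-F(\theta^*)\ge c_1t|e|$ outside $\mathcal B$, for a constant $c_1>0$. On the ball $|e|\le1/t$ we have $F-F(\theta^*)\le C$. Integration in polar coordinates yields
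$$
\Pi_t(\mathcal B^c)\le C\,d!\,(2/c_1)^d\,e^{-c_1R_0t/2}\le C/\sqrt t,
$$
because $t\ge C_0d^2$. Pinsker's inequality now gives (5). ∎

## 6. Proofs for the applications

### 6.1. Proof of Corollary 1

For the logistic loss, the first four derivatives are bounded, $u^2\ell''$ is bounded, and $u\ell'$ is bounded below. A large constant $B$ therefore satisfies 1.2–1.4 and 1.6.

For the probit loss with $y=1$,
$$
\ell(u)=u^2/2-\log\int_0^\infty e^{uz-z^2/2}\,dz+\text{const}.
$$
Let $Z$ have the $N(u,1)$ distribution conditioned to be positive. Then $\ell'=u-EZ$ and $\ell''=1-\operatorname{Var}Z\in(0,1)$. The next two derivatives are, up to sign, cumulants of $Z$. They are bounded because $Z$ is log-concave with variance below one. For $u<0$ we have $u\ell'\ge u^2\ge u^2\ell''$, and for $u\ge0$ both $u\ell'$ and $u^2\ell''$ are bounded. The case $y=-1$ is symmetric.

For the robust loss, the first four derivatives are bounded, $u^2\ell''\le2y^2+C$ and $u\ell'\ge-|y|$. Take $B(y)=C(1+|y|)$.

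In each case $\ell''$ is positive and continuous, which provides $\kappa$. Part 1 now follows from Theorem 1, and part 3 from (2), since $\alpha$ is arbitrary. For part 2, (3) and (4) give $\|t\Sigma_t-V^{-1}\|\to0$ and $\sqrt t\,|m_t-T_t|\to0$ in probability. The centred variables $w^\top V^{-1}\zeta_s$ have bounded fourth moments and variance $w^\top V^{-1}w\ge c$, so Lyapunov's central limit theorem applies. ∎

### 6.2. Proof of Corollary 2

Let $A$ be a symmetric tensor of order three with unit Frobenius norm. For standard normal $X$,
$$
E\langle A,X^{\otimes3}\rangle^2=6+9\sum_j\Big(\sum_kA_{jkk}\Big)^2\le6+9d.
$$
By Cauchy–Schwarz, $\|\Psi\|_F\le C\sqrt d$. Hence $\delta_t\to0$.

Here $J=\omega V$, so $\beta=\frac12(\omega-\chi)\Psi[V^{-1}]$. This vanishes in part 1.

For part 2, put $Z=X^\top\theta^*$ and $\varsigma(z)=1/(1+e^{-z})$. The matrix $V/\omega$ has eigenvalue $b_1=E[\varsigma'(Z)Z^2]$ along $\theta^*$, and $b_0=E\varsigma'(Z)$ on the orthogonal complement. Therefore
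$$
\theta^{*\top}\Psi[V^{-1}]=E\Big[\varsigma''(Z)Z\Big(\frac{Z^2}{b_1}+\frac{d-1}{b_0}\Big)\Big]\le-cd,
$$
since $z\varsigma''(z)<0$ for $z\ne0$. Thus $|\beta|$ is of exact order $d$ when $\omega\neq\chi$. As $\lambda_t$ is of order $\log t$, both directions follow from (6). ∎

## 7. Technical lemmas

Assumption 1 is in force. Let $E_t$ denote conditional expectation given the first $t$ observations. By 1.1, all moments of $|X|^2/d$ and of $X^\top w$, for unit $w$, are bounded uniformly in $d$.

**Lemma 1.** *We have $\nabla^2L\preceq CI$ and $J\preceq CI$. For every $R$ there is $c_R>0$, independent of $d$, with $\nabla^2L(\theta)\succeq c_RI$ for $|\theta|\le R$. Furthermore,*
$$
|\Psi[xx'^\top]|\le C|x||x'|,\qquad |\Psi[A]|\le Cd\|A\|,\qquad \|\Psi\|_F\le Cd .
$$

*Proof.* For the lower bound, let $\mathcal A=\{|X^\top\theta|\vee B(Y)>R'\}$. By Cauchy–Schwarz, $E(X^\top w)^21_{\mathcal A}\le1/(2K)$ for all unit $w$ once $R'$ is large enough in terms of $R$ and $K$. Then $w^\top\nabla^2L(\theta)w\ge\kappa(R')/(2K)$.

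The upper bounds follow from Hölder's inequality after projection on a unit vector. For the last one, note that each of the $d$ matrix slices of the tensor has operator norm at most $C$. ∎

The next lemma describes a single update. Its third part supplies the global control.

**Lemma 2.** *Fix $y$, $u$, $u^*$ and $v\ge0$. Put $B=B(y)$, $\Gamma=1+|u|+|u^*|+v$, $\eta=|u-u^*|+\sqrt v$, and*
$$
r=\ell'(u^*)-g+\tau(u^+-u^*),\qquad \Delta=\tau(u^+-u^*)^2-2g(u^+-u^*)-g^2v .
$$

*(i) We have $0\le\tau\le K$, $|g|\le CB\Gamma$ and $|g-\ell'(u)|\le CB\Gamma v$. If $B\vee\Gamma\le R$, then $\tau\ge c_R>0$.*

*(ii) We have $|\tau-\ell''(u^*)|\le CB\Gamma^2\eta$, $|r|\le CB^2\Gamma^4\eta^2$ and*
$$
\big|r-\tfrac12\ell'''(u^*)\big((u-u^*)^2-\chi v\big)\big|\le CB^3\Gamma^6\eta^3 .
$$

*(iii) There is $G=G(u,v,y)\ge0$ such that*
$$
\Delta\le-G+C\big(B^2(1+v)+u^{*2}\big).
$$
*Suppose that $R\ge1$, $v\le R$ and $|u|\ge12R$, and that some $u_0$ with the sign of $u$ satisfies $|u_0|\le R$ and $u_0\ell'(u_0)\ge\frac12$. Then $G\ge|u|/(64R)$.*

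*Proof.* Let $Z\sim\rho$ have mean $\bar u$ and variance $s^2$. Thus $\bar u=u$ for (E), and $\bar u=u^+$ otherwise. In all cases,
$$
\frac{E_\rho\ell''}{1+Kv}\le\tau\le E_\rho\ell''.\tag{7}
$$
Only (M) needs an argument. The Cramér–Rao inequality $s^{-2}\le v^{-1}+E_\rho\ell''$ gives the upper bound. The inequality $s^2\le E_\rho(v^{-1}+\ell'')^{-1}$ of Brascamp and Lieb (1976) gives $s^2\le v(1-vx)\le v/(1+vx)$, where $x=E_\rho\ell''/(1+Kv)$. This is the lower bound.

Consequently $s^2\le v$ and $|s^2-\chi v|\le Kv^2$. Since $\rho$ is log-concave or degenerate, $E_\rho|Z-\bar u|^3\le Cv^{3/2}$. Integration by parts shows that $g=E_\rho\ell'$ holds for (M) as well as for (V) and (L).

*(i)* For these three updates, $|g-\ell'(u^+)|\le Kv/2$. Also $\ell'(u^+)=\ell'(u)-kgv$ for some $k\in[0,K]$. Hence $|g(1+kv)-\ell'(u)|\le Kv/2$, which also holds for (E) with $k=\tau$. Since $|\ell'(u)|\le B+K|u|$, the bounds on $g$ follow.

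If $B\vee\Gamma\le R$, then $|\bar u|\le CR^3$. With $\rho$-probability at least $3/4$ we have $|Z-\bar u|\le2\sqrt R$. Now use (7) and 1.2.

*(ii)* Put $w=\bar u-u^*$. For all four updates, $r=\ell'(u^*)-E_\rho\ell'+\tau w$. By (i),
$$
|w-(u-u^*)|\le CB\Gamma\eta^2,\qquad |w|\le CB\Gamma^2\eta .
$$
Taylor's formula and (7) give
$$
\tau=\ell''(u^*)+O(|w|+\sqrt v+v),\qquad E_\rho\ell'=\ell'(u^*)+\ell''(u^*)w+O(w^2+v).
$$
These imply the first two bounds. Expanding one order further,
$$
\begin{aligned}
\tau&=\ell''(u^*)+\ell'''(u^*)w+O(w^2+v),\\
E_\rho\ell'&=\ell'(u^*)+\ell''(u^*)w+\tfrac12\ell'''(u^*)(w^2+s^2)+O(|w|^3+v^{3/2}).
\end{aligned}
$$
Thus $r=\frac12\ell'''(u^*)(w^2-s^2)+O(|w|^3+v^{3/2})$. Replacing $w$ by $u-u^*$ and $s^2$ by $\chi v$ gives the third bound.

*(iii)* The function $h(z)=z\ell'(z)+B^2$ is nonnegative by 1.3. If $|\ell'(z)|>2B$, then $\ell'(z)$ has the sign of $z$ and $|\ell'(z)|\le2K|z|$. Hence $\ell'^2\le2Kh+4B^2$ everywhere.

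Write $\bar g=E_\rho\ell'$. We use (7), condition 1.3, the inequality $(x+x')^2\le\frac76x^2+7x'^2$, and $\operatorname{Cov}_\rho(Z,\ell'(Z))\le Kv$. They give
$$
\begin{aligned}
\tau(\bar u-u^*)^2&\le\tfrac74E_\rho[Z\ell'(Z)]+\tfrac76B^2+7K(v+u^{*2}),\\
-2\bar g\bar u&\le-2E_\rho[Z\ell'(Z)]+2Kv,\\
2\bar gu^*&\le\frac{E_\rho\ell'^2}{16K}+16Ku^{*2}\le\tfrac18E_\rho h+B^2+16Ku^{*2}.
\end{aligned}
$$
Adding these,
$$
\tau(\bar u-u^*)^2-2\bar g(\bar u-u^*)\le-\tfrac18E_\rho h+C(B^2+v+u^{*2}).
$$
For (M), (V) and (L), the left side equals $\Delta+g^2v$, and we take $G=\frac18E_\rho h+g^2v$. For (E), it equals $\Delta-\ell'(u)^2v/(1+\tau v)$. There we take $G=\frac18h(u)$ and use 1.6.

Under the last hypotheses, monotonicity of $\ell'$ gives $h(z)\ge|z|/(2R)$ whenever $z$ has the sign of $u$ and $|z|\ge R$. This settles (E). For the other updates there are two cases.

- If $|u^+-u|\ge|u|/2$, then $g^2v\ge u^2/(4R)\ge|u|$.
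- Otherwise, with $\rho$-probability at least $3/4$, the variable $Z$ has the sign of $u$ and $|Z|\ge|u|/3$. Then $E_\rho h\ge|u|/(8R)$. ∎

The remaining lemma collects standard concentration bounds. For nets and Bernstein's inequality, see Vershynin (2018).

**Lemma 3.** *(a) Let $I_s$ be predictable indicators and $I_s'$ adapted indicators with $E_{s-1}I_s'\ge pI_s$. With probability at least $1-e^{-x}$, for all $t$,*
$$
\sum_{s\le t}I_s'\ge\frac p2\sum_{s\le t}I_s-x .
$$

*(b) If $\tau_s\in[0,K]$ is adapted, then*
$$
E\Big\|\sum_{s\le t}\big(\tau_sX_sX_s^\top-E_{s-1}[\tau_sX_sX_s^\top]\big)\Big\|^2\le Cd(t+d).
$$
*Moreover, with probability at least $1-\alpha$, we have $\|\sum_{s\le t}X_sX_s^\top\|\le C(t+d)$ for all $t$.*

*(c) For $t\ge d^2$, with probability at least $1-\alpha$, we have $\sup_{|w|=1}\sum_{s\le t}|X_s^\top w|^3\le Ct$.*

*Proof.* (a) The process $\exp\sum_{s\le t}(pI_s/2-I_s')$ is a supermartingale. Apply its maximal inequality.

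(b) The norm of a symmetric matrix is at most twice the largest absolute value of its quadratic form on a $\frac14$-net of at most $9^d$ unit vectors. For a fixed unit vector, the summands are conditionally sub-exponential martingale differences. Their sum exceeds $C(\sqrt{tx}+x)$ in absolute value with probability at most $2e^{-x}$. A union bound and integration give the first claim. For the second, apply the maximal inequality to the supermartingale $2^{-t}\exp\sum_{s\le t}(X_s^\top w)^2/K^2$ at each point of the net.

(c) The cube root of the sum is a seminorm in $w$, so it suffices to use a $\frac12$-net of at most $5^d$ points. With probability at least $1-\alpha/2$, all $|X_s^\top w|$ on the net are at most $M=C\sqrt{d+\log t}$. For $Z=X^\top w$, the variable $\xi=|Z|^31\{|Z|\le M\}/(2K^2M)$ is at most $Z^2/(2K^2)$. Hence $Ee^\xi\le1+E\xi e^\xi\le1+C/M$. Markov's inequality and a union bound show that the sums are at most $C(t+Md)\le Ct$. ∎

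## 8. Proof of Proposition 1

Put $e_t=m_t-\theta^*$, $n_t=t+d$ and $\epsilon_t=\sqrt{d/n_t}$. Again we discard finitely many events of probability at most $\alpha$.

We apply Lemma 2 at step $t+1$ with $u^*=X_{t+1}^\top\theta^*$, and index its quantities by $t+1$. Let $U_t=e_t^\top P_te_t$, the quadratic form familiar from recursive least squares (Lai and Wei, 1982). Direct calculation from (1) gives
$$
U_{t+1}-U_t=\Delta_{t+1},\qquad P_te_t=A_t-S_t,\qquad A_t:=P_0e_0+\sum_{s\le t}r_sX_s .\tag{8}
$$

### Step 1. The mean is often in a bounded set

The precision never decreases, so $v_s\le K|X_s|^2/d$. The positive term in Lemma 2(iii) is thus bounded by i.i.d. nonnegative variables with mean at most $C$. The supremum of their running averages exceeds $C/\alpha$ with probability at most $\alpha$, by the maximal inequality for reverse martingales. Since $U_0\le Cd$, we obtain
$$
U_t+\sum_{s\le t}G_s\le Cn_t\qquad\text{for all }t.\tag{9}
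$$

We next show that $G_{t+1}$ is large with positive probability whenever $m_t$ is large. By Lemma 1 and convexity, $L(\theta)-L(\theta^*)\ge c|\theta-\theta^*|$ for $|\theta-\theta^*|\ge1$, while $L(0)-L(\theta^*)\le C$. Hence there is a constant $R_1$ with $L(R_1w)-L(0)\ge1$ for all unit $w$.

Take $w=m_t/|m_t|$ and $u_0=R_1X_{t+1}^\top w$. By convexity,
$$
E_t[u_0\ell'(u_0)]=R_1w^\top\nabla L(R_1w)\ge1 .
$$
The second moment of $u_0\ell'(u_0)$ is bounded. By Cauchy–Schwarz and Markov's inequality, there are constants $p>0$ and $R_2\ge1$ such that, with conditional probability at least $p$,
$$
u_0\ell'(u_0)\ge\tfrac12,\qquad |u_0|\vee B(Y_{t+1})\vee v_{t+1}\le R_2 .
$$
On this event $|\ell'(u_0)|\le(K+1)R_2$. Therefore $|u_0|\ge c$ and $|u|=|m_t||u_0|/R_1\ge c|m_t|$. Lemma 2(iii) gives $G_{t+1}\ge c|m_t|$ as soon as $|m_t|\ge C$.

For a large constant $R$, apply Lemma 3(a) with $I_s=1\{|m_{s-1}|>R\}$ and $I_s'=1\{G_s\ge cR\}$. Together with (9), it yields $\sum_{s\le t}I_s\le Cn_t/R+C$, with $C$ independent of $R$. Fix $R$ so that the first term is at most $n_t/4$. Then, for all $t$,
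$$
\#\{s\le t:|m_{s-1}|\le R\}\ge t/2-Cd.\tag{10}
$$

### Step 2. The precision grows linearly

Lemma 3(b) gives $P_t\preceq Cn_tI$ for all $t$. For the lower bound we use a martingale small-ball argument, as in Simchowitz et al. (2018).

Fix a unit vector $w$. By 1.1 and the Paley–Zygmund inequality, $(X^\top w)^2\ge1/(2K)$ with probability at least $2p'$, for a constant $p'>0$. If $|m_{s-1}|\le R$, then $B(Y_s)\vee\Gamma_s$ exceeds a suitable constant with conditional probability at most $p'$. By Lemma 2(i), we then have $\tau_s(X_s^\top w)^2\ge c$ with conditional probability at least $p'$.

Apply Lemma 3(a) at each point of a $\xi$-net of at most $(3/\xi)^d$ unit vectors, with $x=d\log(3/\xi)+\log(1/\alpha)$. By (10) and the upper bound on $P_t$, all unit $w$ and all $t$ satisfy
$$
w^\top P_tw\ge ct-C_\xi d-C\xi n_t,
$$
where $c$ and $C$ do not depend on $\xi$. A small constant $\xi$ gives $P_t\succeq(ct-Cd)I$. Since also $P_t\succeq K^{-1}d\,I$, we conclude, using (9), that
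$$
cn_tI\preceq P_t\preceq Cn_tI,\qquad |e_t|\le C\qquad\text{for all }t.\tag{11}
$$

Let $\sigma_1$ be the first time at which these bounds fail, and put $\bar\eta_t=|e_t|+\epsilon_t$. With the convention $0/0=0$, the variable
$$
\Lambda=1+|X_{t+1}^\top\theta^*|+|X_{t+1}^\top e_t|/|e_t|+|X_{t+1}|^2/d
$$
has bounded conditional moments of all orders. On $\{t<\sigma_1\}$,
$$
\Gamma_{t+1}\le C\Lambda,\qquad v_{t+1}\le C\Lambda\epsilon_t^2,\qquad \eta_{t+1}\le C\Lambda\bar\eta_t .
$$
Write $\mu_t=E_t[r_{t+1}X_{t+1}]$. Lemma 2, condition 1.4 and Hölder's inequality give the following bounds on $\{t<\sigma_1\}$. Norms of expectations are estimated by projecting on unit vectors.
$$
|E_t[g_{t+1}X_{t+1}]-\nabla L(m_t)|\le C\epsilon_t^2,\qquad E_t|m_{t+1}-m_t|^2\le Cd/n_t^2,\tag{12}
$$
$$
|\mu_t|\le C\bar\eta_t^2,\qquad E_t|r_{t+1}X_{t+1}|^2\le Cd\,\bar\eta_t^4,\qquad \|E_t[\tau_{t+1}X_{t+1}X_{t+1}^\top]-V\|\le C\bar\eta_t,\tag{13}
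$$
$$
\big|\mu_t-\tfrac12\Psi[e_te_t^\top-\chi\Sigma_t]\big|\le C\bar\eta_t^3.\tag{14}
$$

### Step 3. A polynomial rate

This step is a supermartingale argument in the manner of Robbins and Siegmund (1971). Let $D_t=L(m_t)-L(\theta^*)$. On $\{t<\sigma_1\}$, Lemma 1 shows that $D_t$, $|e_t|^2$ and $|\nabla L(m_t)|^2$ are comparable and bounded. By (11), (12) and $\nabla^2L\preceq CI$,
$$
E_tD_{t+1}\le(1-a/n_t)D_t+Cd/n_t^2
$$
for some constant $a\in(0,\frac12]$.

Since $(1+1/n_t)^a(1-a/n_t)\le1$, the nonnegative process $(n_t/d)^aD_t$, stopped at $\sigma_1$, has conditional drift at most $C(n_t/d)^ad/n_t^2$. These bounds have sum at most $C$. The maximal inequality gives
$$
|e_t|\le C\epsilon_t^a\qquad\text{for all }t,\tag{15}
$$
which is (2).

### Step 4. The optimal rate

Let $\sigma$ be the first time at which (11) or (15) fails. Then $\sigma=\infty$ outside the discarded events. Write $1_t=1\{t<\sigma\}$ and $[Z]_t=(E|Z|^21_t)^{1/2}$. We shall use
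$$
\sum_{s<t}\epsilon_s^q\le Cn_t\epsilon_t^q\quad(0\le q\le\tfrac32),\qquad \sum_{s\ge0}\epsilon_s^{2+a}\le Cd.\tag{16}
$$

On $\{t<\sigma\}$ we have
$$
A_t=P_0e_0+M_t+\sum_{s<t}1_s\mu_s,\qquad M_t=\sum_{s<t}1_s(r_{s+1}X_{s+1}-\mu_s).\tag{17}
$$
Here $M_t$ is a martingale, with $E|M_t|^2\le Cd\sum_{s<t}E\bar\eta_s^41_s\le Cdt$ by (13). Also $E|S_t|^2\le Cdt$ and $|P_0e_0|\le Cd$. From (8), (11), (13) and (15),
$$
[\bar\eta_t]_t\le C\epsilon_t+\frac C{n_t}\sum_{s<t}\epsilon_s^a\,[\bar\eta_s]_s .
$$

Put $k_t=\max_{s\le t}[\bar\eta_s]_s/\epsilon_s$. By (16),
$$
[\bar\eta_t]_t/\epsilon_t\le C+C\epsilon_t^ak_t .
$$
If $C\epsilon_t^a>\frac12$, then $\epsilon_t$ is bounded below, and the left side is bounded by (11). Otherwise it is at most $C+k_t/2$. Taking maxima shows that $k_t$ is bounded, that is,
$$
[\bar\eta_t]_t\le C\epsilon_t.\tag{18}
$$

It follows from (15), (16) and (18) that $\sum_sE\bar\eta_s^31_s\le Cd$. Returning to (17), we obtain the improved bounds
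$$
E|M_t|^2\le Cd^2,\qquad [A_t]_t\le Cn_t\epsilon_t^{1+a}.\tag{19}
$$

Next put
$$
W_t=P_t-n_tV=P_0-dV+\sum_{s\le t}(\tau_sX_sX_s^\top-V).
$$
Lemma 3(b) controls the martingale part of the sum, and (13), (16) and (18) control its conditional means. Hence
$$
\big[\,\|W_t\|\,\big]_t\le Cn_t\epsilon_t.\tag{20}
$$
Markov's inequality applied to (18) and (20) proves (3).

### Step 5. The logarithmic term

Put $\bar e_t=-V^{-1}S_t/n_t$, so that $E|\bar e_t|^2\le C\epsilon_t^2$. By (8),
$$
n_tV(e_t-\bar e_t)=A_t-W_te_t,\qquad \Sigma_t-V^{-1}/n_t=-\Sigma_tW_tV^{-1}/n_t.\tag{21}
$$
With (11), (15), (19) and (20), these identities give
$$
[e_t-\bar e_t]_t\le C\epsilon_t^{1+a},\qquad E\|\Sigma_t-V^{-1}/n_t\|1_t\le C\epsilon_t/n_t .
$$
By (14), (18) and Lemma 1, it follows that
$$
E\Big|\mu_s-\tfrac12\Psi\big[\bar e_s\bar e_s^\top-\chi V^{-1}/n_s\big]\Big|1_s\le C\epsilon_s^{2+a}.
$$
The right side sums to at most $Cd$.

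Now $tV(m_t-T_t)=A_t-W_te_t-dVe_t$. On $\{t<\sigma\}$, the last two terms have $L^1$ norm at most $Cd$, by (18) and (20). The same holds for $P_0e_0$ and $M_t$. Therefore
$$
E\Big|tV(m_t-T_t)-\frac12\sum_{s<t}\Psi\big[\bar e_s\bar e_s^\top-\chi V^{-1}/n_s\big]\Big|1_t\le Cd.\tag{22}
$$

Let $N_s=S_sS_s^\top-sJ$. Both $\sum_{s<t}1/n_s$ and $\sum_{s<t}s/n_s^2$ equal $\lambda_t+O(1)$. By Lemma 1, the sum in (22), including its factor $\frac12$, equals
$$
\lambda_t\beta+O(d)+\frac12\sum_{s<t}n_s^{-2}\,\Psi[V^{-1}N_sV^{-1}].
$$

The process $N_s$ is a martingale with increments
$$
N_k-N_{k-1}=S_{k-1}\zeta_k^\top+\zeta_kS_{k-1}^\top+(\zeta_k\zeta_k^\top-J).
$$
The vectors $S_{k-1}$ and $\zeta_k$ are independent, with covariances at most $CkI$ and $CI$, and $E|\zeta_k|^4\le Cd^2$. Hence
$$
E\big|\Psi[V^{-1}(N_k-N_{k-1})V^{-1}]\big|^2\le C\big(k\|\Psi\|_F^2+d^2\big).
$$
The $k$th increment enters the last sum with weight $\sum_{s=k}^{t-1}n_s^{-2}\le2/n_k$. By orthogonality of the increments, the second moment of that sum is at most
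$$
C\sum_{k=1}^t\frac{k\|\Psi\|_F^2+d^2}{n_k^2}\le C\big(\|\Psi\|_F^2\lambda_t+d\big).
$$
Combining this with (22) and Markov's inequality proves (4). ∎
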